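\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\VCat}{\mathbf{VCat}}
\newcommand{\RelV}{\mathbf{RelVCat}}
\newcommand{\SV}{\mathbf{SVCat}}
\newcommand{\Rn}{\mathbf{RelCat}_{n}}
\newcommand{\Sn}{\mathbf{SCat}_{n}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\lead}{\par\medskip}
\newcommand{\prf}{\par\smallskip\emph{Proof.}\enspace}

\begin{document}

\title[Simplicial localization of enriched and higher categories]{Simplicial
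localization functors for enriched and higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barwick and Kan characterized the simplicial localization functors as the
homotopy inverses of the flattening of simplicial categories. We extend their
theorem to categories enriched in any monoidal category with distributive
coproducts, and to strict $n$-categories for $1\le n\le\omega$. We also show
that strict $n$-categories with a marked subcategory of $1$-cells carry a model
structure which is Quillen equivalent to Rezk's model for
$(\infty,n)$-categories.
\end{abstract}

\maketitle

\section{An overview}

The results are \ref{thm:main}, \ref{thm:model} and \ref{thm:unique}. We first
introduce the notions which they involve.

\subsection{Relative and simplicial $\V$-categories}

Throughout, $\V$ is a monoidal category, not necessarily symmetric, with small
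coproducts which $\otimes$ preserves in each variable. We write $S\cdot v$ for
the coproduct of $S$ copies of $v$, and $\VCat$ for the category of small
$\V$-categories. An ordinary category is viewed as a $\V$-category by replacing
each hom set $S$ by $S\cdot 1$. The ordinary category underlying a
$\V$-category $C$ is denoted $uC$.

A \textbf{relative $\V$-category} is a pair $(C,W)$, where $C\in\VCat$ and
$W\subset uC$ is a subcategory containing every object. The maps of $W$ are its
\textbf{weak equivalences}, and $(C,\id)$ means that these are just the
identities. The $\V$-functors which preserve weak equivalences are called
\textbf{relative}, and they are the maps of a category $\RelV$.

A \textbf{simplicial $\V$-category} is a simplicial object of $\VCat$ whose set
of objects is constant. These form a category $\SV$, which contains $\VCat$ as
the constant ones.

\subsection{Homotopy inverses}

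A \textbf{natural weak equivalence} between relative functors is a
($\V$-)natural transformation whose components are weak equivalences. Write
$f\simeq g$ if a finite zigzag of these joins $f$ to $g$. If $gf\simeq\id$ and
$fg\simeq\id$, we call $f$ a \textbf{homotopy equivalence} and $g$ a
\textbf{homotopy inverse} of $f$. These terms will be applied also to large
ordinary relative categories.

\subsection{DK-equivalences}\label{s:DK}

These depend on a functor $\rho\colon\VCat\to\cX$ to a presentable
$\infty$-category, which regards a strict $\V$-category as a weak one. We
require four properties \eqref{s:real}, and call a functor which has them a
\textbf{realization}. In \S\ref{S:ex} we show that the following are
realizations.
\begin{itemize}
\item[A.] Let $\gamma\colon\V\to\cV$ be any coproduct preserving monoidal
functor to a presentably monoidal $\infty$-category. Take for $\cX$ the
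$\infty$-category $\Cat(\cV)$ of $\cV$-enriched $\infty$-categories \cite{GH},
and let $\rho$ apply $\gamma$ to the hom objects.
\item[B.] Let $1\le n\le\omega$, and let $\V$ be the cartesian category of
strict $(n-1)$-categories ($\omega-1=\omega$), so that $\V$-categories are
strict $n$-categories. Let $\PP$ be the category of simplicial presheaves on
Joyal's category $\Theta_n$, and $\ell\colon\PP\to\Cat_{(\infty,n)}$ its
localization at the Rezk equivalences \eqref{s:theta}. Take $\rho=\ell\nu$,
where $\nu C$ is the discrete presheaf $\theta\mapsto\Hom(\theta,C)$.
\end{itemize}
For $A\in\SV$ and $(C,W)\in\RelV$ put
\[
\rho A=\colim_{k}\rho A_k,\qquad \rho(C,W)=(\rho C)[W^{-1}],
\]
where the localization is formed in $\cX$. A map of $\SV$ or $\RelV$ is a
\textbf{DK-equivalence} if $\rho$ sends it to an equivalence. We regard both
categories as relative categories in this way.

In case A, a map of $\SV$ is thus a DK-equivalence iff it is fully faithful and
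essentially surjective for the hom objects $\colim_k\gamma A_k(x,y)$.

\subsection{Simplicial localization functors}

In \ref{s:L} we construct a functor
\[
L\colon\RelV\longrightarrow\SV,
\]
independent of $\rho$, by inverting the weak equivalences in a free resolution.
It satisfies $\rho L(C,W)\simeq\rho(C,W)$ \eqref{p:L}. A \textbf{simplicial
localization functor} is a functor joined to $L$ by a finite zigzag of natural
DK-equivalences.

\subsection{The relativization functor}

The \textbf{flattening} $bA$ of $A\in\SV$ is its Grothendieck construction. The
objects of this $\V$-category are the pairs $(x,m)$, with $x$ an object of $A$
and $m\ge0$, and
\[
bA\bigl((x,m),(y,k)\bigr)=\Delta([k],[m])\cdot A_k(x,y).
\]
In terms of elements, composition is
$(q',a')\circ(q,a)=(qq',a'\circ q'^{*}a)$. Declaring the maps $(q,\id)$ to be
the weak equivalences, we get the \textbf{relativization functor}
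\[
\Rel\colon\SV\longrightarrow\RelV .
\]

\lead
The characterization now reads as follows.

\subsection{Theorem}\label{thm:main}
\begin{em}
For every $\V$ and every realization, in particular in the cases A and B, the
functor $\Rel$ preserves DK-equivalences. A relative functor $\RelV\to\SV$ is a
simplicial localization functor iff it is a homotopy inverse of $\Rel$.
\end{em}

\lead
Case A, with $\gamma$ the inclusion of sets into spaces, is the theorem of
Barwick and Kan \cite{BK2} (see \ref{s:old}). If $\gamma$ is the inclusion of
the vector spaces over a field into the connective derived $\infty$-category,
then $\SV$ models connective dg categories \cite[1.6]{Mu}. Hence so do the
relative linear categories.

In case B we write $\Rn$ and $\Sn$ for $\RelV$ and $\SV$. To identify their
common homotopy theory we use

\subsection{The nerve of a relative $n$-category}\label{s:nerve}

For a category $K$ write $K^\sharp=(K,K)$, and give each $\theta\in\Theta_n$
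only the identities as weak equivalences. The \textbf{nerve} $NX\in\PP$ of
$X\in\Rn$ is defined by
\[
NX(\theta)_k=\Rn(\theta\times[k]^\sharp,X).
\]
Thus $NX(\theta)$ is the ordinary nerve of the category of $n$-functors
$\theta\to X$ and natural weak equivalences, and $N(C,\id)=\nu C$. For $n=1$
this is the classification diagram of \cite{R1}.

\subsection{Theorem}\label{thm:model}
\begin{em}
Let $1\le n\le\omega$.
\begin{enumerate}
\item For $(C,W)\in\Rn$, the map $\rho C\to\ell N(C,W)$ is the localization at
$W$. Hence the DK-equivalences of $\Rn$ are the maps which $N$ sends to Rezk
equivalences.
\item Give $\PP$ the projective model structure, or its left Bousfield
localization at any set of maps. Then $\Rn$ has a left proper combinatorial
model structure in which $f$ is a weak equivalence iff $Nf$ is one, and a
fibration iff $\Ex^2Nf$ is one. The functor $\Ex^2N$ is a right Quillen
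equivalence, and $N$ is a homotopy equivalence of relative categories.
\item Every object is weakly equivalent to one which has no cycles of
nonidentity $1$-cells and whose nonempty hom objects are finite products of
objects of $\Theta_{n-1}$.
\end{enumerate}
\end{em}

\lead
By \ref{thm:main} and \ref{thm:model}, the functors $\rho$ identify the
localizations of both $\Rn$ and $\Sn$ with $\Cat_{(\infty,n)}$. In particular
\emph{every $(\infty,n)$-category is obtained from a strict $n$-category by
inverting only $1$-cells}.

For finite $n$ there is also a characterization which does not mention $\Rel$.
For $J\subset\{1,\dots,n\}$, let $(-)^J$ be the automorphism of $\Rn$ which
reverses the cells whose dimension is in $J$.

\subsection{Theorem}\label{thm:unique}
\begin{em}
Let $n<\omega$, and let $\Lambda\colon\Rn\to\Sn$ be a relative functor which
induces an equivalence of the associated $\infty$-categories, for instance a
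homotopy equivalence. Then there is exactly one $J$ for which
$\Lambda\circ(-)^J$ is a simplicial localization functor.
\end{em}

\subsection{Earlier work}

For ordinary categories, $L$ and $\Rel$ go back to Dwyer and Kan
\cite{DK1,DK3}, and \ref{thm:main} is in \cite{BK2}. For $n=1$,
\ref{thm:model}(i) is contained in \cite{BK2} and, for relative
$\infty$-categories, in \cite{MG}. Parts (ii) and (iii) are then the projective
counterpart of the main theorem of \cite{BK1}, which lifts the Reedy structure.
We do not lift the Reedy structure here.

The equivalence between relative categories and $\infty$-categories has since
been extended to monoidal categories by Arakawa \cite{A} and to operads by
Arakawa, Carmona and Pratali \cite{ACP}. Guetta and Moser \cite{GM} model
$(\infty,1)$-categories by double categories. The $n$-relative categories of
\cite{BK3} do model $(\infty,n)$-categories, but they are ordinary categories
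with several marked subcategories. Strict $n$-categories were known to model
\emph{spaces} \cite{Ga}, and a Thomason model structure for that homotopy theory
has recently been obtained in all dimensions \cite{O}. We know of no earlier
proof of \ref{thm:main} for general $\V$, or of \ref{thm:model} for $n\ge2$.

\subsection{Comments on the proofs}

The proof in \cite{BK2} relies on calculations of Dwyer and Kan with simplicial
sets. We replace these by a formal argument with the d\'ecalage of a simplicial
object (\S\ref{S:main}), which needs only the material of \S\ref{S:pre}.

Theorem \ref{thm:model} is proved in \S\ref{S:model}. For (i) we adapt the
argument of Arakawa and Cnossen \cite{AC}. For (ii) we use Dwyer maps, as in
\cite{Th} and \cite{BK1}, and lift from the projective structure, as in
\cite{GM}. Theorem \ref{thm:unique} is deduced in \S\ref{S:unique} from the
unicity theorem of Barwick and Schommer-Pries \cite{BS}, whose case $n=1$ is due
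to To\"en \cite{To}.

\section{Preliminaries}\label{S:pre}

This section lists the properties of a realization and constructs $L$.

\subsection{Free $\V$-categories}\label{s:free}

A $\V$-\textbf{graph} on a set $O$ is a family of objects $G(x,y)\in\V$, for
$x,y\in O$. Under the matrix product
\[
(G\otimes G')(x,z)=\coprod_y G(x,y)\otimes G'(y,z)
\]
the monoids are the $\V$-categories with object set $O$. The free one on $G$ is
$FG=\coprod_{r\ge0}G^{\otimes r}$. If $K$ is an ordinary category with object
set $O$, then the coproduct of monoids $FG*K$ exists, and its underlying graph
is
\[
\coprod_{r\ge0}K\otimes(G\otimes K)^{\otimes r}.
\]

For a $\V$-category $C$ and any ordinary category $K$, we write $C\times K$ for
the $\V$-category with objects $(x,i)$ and hom objects $K(i,j)\cdot C(x,y)$. A
$\V$-natural transformation is the same as a $\V$-functor on $C\times[1]$.

\subsection{Resolutions}

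A \textbf{resolution} of a $\V$-category $B$ is a map $A\to B$ of $\SV$ which is
the identity on objects, and for which each augmented simplicial object
$A(x,y)\to B(x,y)$ admits extra degeneracies.

\subsection{Realizations}\label{s:real}

Let $\rho\colon\VCat\to\cX$ be a functor to a presentable $\infty$-category. The
first requirement is:
\begin{itemize}
\item[R1.] The restriction of $\rho$ to ordinary categories extends to a colimit
preserving functor $\Cat_\infty\to\cX$.
\end{itemize}
The right adjoint of this functor gives every $Z\in\cX$ an underlying
$\infty$-category. Its morphisms, the \textbf{arrows} of $Z$, are the maps
$\rho[1]\to Z$, and an arrow is invertible iff it factors through $\rho[0]$. The
\textbf{localization} $Z\to Z[W^{-1}]$ at a set $W$ of arrows is the cobase
change of $\coprod_W\rho[1]\to\coprod_W\rho[0]$. Since $[1]\to[0]$ is an
epimorphism in $\Cat_\infty$, the space $\Map(Z[W^{-1}],Z')$ consists of those
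components of $\Map(Z,Z')$ whose points invert $W$. This gives a meaning to
$\rho(C,W)$ in \ref{s:DK}.

We call $\rho$ a \textbf{realization} if in addition:
\begin{itemize}
\item[R2.] For every resolution $A\to B$, the map $\rho A\to\rho B$ is an
equivalence.
\item[R3.] For $\V$-graphs $G$ and $G'$ on $O$, the map
$\rho FG\amalg_{\rho O}\rho FG'\to\rho F(G\amalg G')$ is an equivalence.
\item[R4.] For every $C$, the projection $\rho(C\times[1])\to\rho C$ is the
localization at the arrows $\{x\}\times[1]$, where $x$ runs over the objects of
$C$.
\end{itemize}
We fix a realization until the end of \S\ref{S:main}. The universal property of
localization gives the following two facts.
\begin{enumerate}
\item \emph{If $f\colon(C,W)\to(C',W')$ is a DK-equivalence and
$W\subset U\subset uC$, then $f\colon(C,U)\to(C',U')$ is a DK-equivalence, where
$U'$ is generated by $W'$ and $fU$.}
\item \emph{For a simplicial object $(C_j,W_j)$ of $\RelV$, the object
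$\colim_j\rho(C_j,W_j)$ is the localization of $\colim_j\rho C_j$ at the union
of the $W_j$.}
\end{enumerate}
By R4 and (i), the projection to $(C,W)$ from $C\times[1]$, with the image of
$W\times[1]$ as weak equivalences, is a DK-equivalence. Its two sections
therefore become homotopic under $\rho$. Hence so do any two naturally weakly
equivalent functors, and
\begin{enumerate}\setcounter{enumi}{2}
\item \emph{every homotopy equivalence in $\RelV$ is a DK-equivalence.}
\end{enumerate}

\subsection{The functor $L$}\label{s:L}

A relative $\V$-category $(C,W)$ on $O$ determines a pair $(G,H)$, namely the
$\V$-graph of $C$ and the ordinary graph of $W$. This functor has a left
adjoint. It sends $(G,H)$ to $F(G\amalg H)$, with the weak equivalences
generated by $H$. The resulting comonad yields an augmented simplicial object
\[
(C_\bullet,W_\bullet)\longrightarrow(C,W),
\]
natural in $(C,W)\in\RelV$. Like any comonad resolution it acquires extra
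degeneracies under the right adjoint. So $C_\bullet\to C$ is a resolution.
Moreover each $W_k$ maps onto $W$.

By construction $C_k=FG_k*FH_k$, and $W_k$ is generated by $H_k$. Let $\Pi H_k$
be the free groupoid on $H_k$, and put
\[
L(C,W)_k=FG_k*\Pi H_k .
\]
This is the initial $\V$-category under $C_k$ in which the maps of $W_k$ are
isomorphisms. It is therefore functorial in $[k]$ and in $(C,W)$.

\subsection{Proposition}\label{p:L}
\begin{em}
The map $\rho C\simeq\rho C_\bullet\to\rho L(C,W)$ is the localization at $W$.
Hence there is a natural equivalence $\rho L(C,W)\simeq\rho(C,W)$.
\end{em}

\prf
Let $G$ be a $\V$-graph and $K$ an ordinary category, both on $O$. Let
$K_\bullet\to K$ be the comonad resolution by free ordinary categories. The
formula in \ref{s:free} shows that the graph of $FG*K$ is a functor of the graph
of $K$. Hence $FG*K_\bullet\to FG*K$ is a resolution. Applying R3 in each degree
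and then R2, we find
\[
\rho(FG*K)\simeq\rho FG\amalg_{\rho O}\rho K .
\]
Thus $\rho C_k\to\rho L(C,W)_k$ is a cobase change of
$\rho FH_k\to\rho\Pi H_k$.

The nerves of $FH_k$ and $\Pi H_k$ both have the homotopy type of the graph
$H_k$. So $FH_k\to\Pi H_k$ is the localization at $H_k$ in $\Cat_\infty$. By R1,
$\rho C_k\to\rho L(C,W)_k$ is then the localization at $W_k$. Now pass to the
colimit over $k$, using R2 and \ref{s:real}(ii). \qed

\lead
If $X_\bullet$ is a simplicial object of $\RelV$ with constant object set, we
write $LX_\bullet$ for the diagonal of $j\mapsto LX_j$. By \ref{p:L},
$\rho LX_\bullet\simeq\colim_j\rho X_j$.

\subsection{The case of ordinary categories}\label{s:old}

Let $\V$ be the category of sets. The resolution $F_*C$ of \cite{DK1} differs
from ours only in that identities are not generators, and a weak equivalence is
a generator once instead of twice. The evident map of comonads induces a natural
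map $L(C,W)\to F_*C[F_*W^{-1}]$. The proof of \ref{p:L} applies to $F_*C$ as
well, so this map is a DK-equivalence. Its target is naturally DK-equivalent to
the hammock localization \cite{DK2}. Our DK-equivalences and simplicial
localization functors are therefore those of \cite{BK2}.

\section{A proof of theorem \ref{thm:main}}\label{S:main}

We will show that $L\Rel\simeq\id$ \eqref{p:LR} and $\Rel L\simeq\id$
\eqref{p:RL}. By \ref{p:L} the functor $L$ preserves and reflects
DK-equivalences, so the first relation implies that $\Rel$ is a relative
functor. The two relations then show that every $\Lambda\simeq L$ is a homotopy
inverse of $\Rel$. Conversely, for a homotopy inverse $\Lambda$ one has
$\Lambda\simeq\Lambda\Rel L\simeq L$.

\lead
The main tool is

\subsection{The d\'ecalage}\label{s:dec}

Write $[k]*[j]=[k+1+j]$ for the ordinal sum. For $A\in\SV$ and $j\ge0$, define
$A^j\in\SV$ by
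\[
A^j_k=A_{[k]*[j]} .
\]
This is simplicial in $j$. The inclusions of the two summands give maps
$A\leftarrow A^j\to A_j$, and hence relative functors
\[
\Rel A\longleftarrow\Rel A^j\xrightarrow{\ p\ }(A_j,\id),
\]
natural in $[j]$ and $A$. They have the following properties.
\begin{enumerate}
\item \emph{The map $bA^\bullet\to bA$ is a resolution, and in each degree it is
onto on weak equivalences.}
\item \emph{The map $p$ is a homotopy equivalence, and hence a DK-equivalence.}
\end{enumerate}

Part (i) holds because, for fixed $k$, the augmented simplicial object
$A_{[k]*[\bullet]}\to A_k$ has extra degeneracies.

For (ii), let $\sigma\colon[0]*[j]\to[j]$ be the degeneracy which identifies the
first two vertices. Then $s(x)=(x,0)$, $s(a)=(\id,\sigma^*a)$ defines a section
$s$ of $p$. Define a relative endofunctor $P$ of $\Rel A^j$ by
\[
P(x,m)=(x,m+1),\qquad P(q,a)=\bigl(q*[0],\,([k]*\sigma)^*a\bigr),
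\]
where $q\colon[k]\to[m]$. The inclusions of $[m]$ and $[0]$ in $[m]*[0]$ give
weak equivalences
\[
(x,m)\longleftarrow(x,m+1)\longrightarrow(x,0).
\]
They form natural transformations $\id\leftarrow P\to sp$. Indeed, the map
\[
[k]*\sigma\colon[k]*[0]*[j]\longrightarrow[k]*[j]
\]
restricts to the identity on $[k]*[j]$, which gives the naturality of the first.
On $[0]*[j]$ it restricts to $\sigma$ followed by the inclusion of $[j]$, which
gives the naturality of the second. This proves (ii).

Taking $A$ constant and $j=0$, we obtain in particular:
\begin{enumerate}\setcounter{enumi}{2}
\item \emph{For $B\in\VCat$, the projection $\Rel B\to(B,\id)$ and its section
$x\mapsto(x,0)$ are DK-equivalences.}
\end{enumerate}

\subsection{Proposition}\label{p:LR}
\begin{em}
For $A\in\SV$ there is a natural zigzag of DK-equivalences
\[
L\Rel A\longleftarrow L(\Rel A^\bullet)\longrightarrow
L(A_\bullet,\id)\longrightarrow A .
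\]
\end{em}

\prf
The first two maps come from \ref{s:dec}. The first is a DK-equivalence by
\ref{s:dec}(i), R2 and \ref{s:real}(ii). The second is one by \ref{s:dec}(ii).

For a $\V$-category $B$, the augmentation of the resolution \eqref{s:L} of
$(B,\id)$ sends all weak equivalences to identities. It thus extends to a
natural map $L(B,\id)\to B$, which is a DK-equivalence by \ref{p:L}. The third
map is the diagonal of these maps for $B=A_j$. \qed

\lead
Together with \ref{p:L}, this yields a natural equivalence
$\phi\colon\rho\Rel A\simeq\rho A$.

\subsection{Proposition}\label{p:RL}
\begin{em}
For $(C,W)\in\RelV$ there is a natural zigzag of DK-equivalences
\[
(C,W)\xleftarrow{\ e\ }X\xrightarrow{\ f\ }Y\xleftarrow{\ g\ }\Rel L(C,W).
\]
\end{em}

\prf
Abbreviate $L(C,W)$ to $L$. Let $X$ be $bC_\bullet$, with the maps $(q,w)$ for
$w$ in some $W_k$ as weak equivalences. Let $Y$ be $bL$, with the maps $(q,w)$
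for $w$ an isomorphism of some $L_k$ as weak equivalences. The map $e$ is
induced by the augmentation, $f$ by $C_\bullet\to L$, and $g$ by the identity of
$bL$.

Since $(q,w)=(\id,w)\circ(q,\id)$, the weak equivalences of $Y$ are generated by
those of $\Rel L$ and by isomorphisms. So $g$ is a DK-equivalence.

The maps $\Rel C_\bullet\to\Rel C\to(C,\id)$ are DK-equivalences, the first by
R2 and $\phi$, and the second by \ref{s:dec}(iii). The weak equivalences of $X$
map onto $W$, so $e$ is a DK-equivalence by \ref{s:real}(i).

To treat $f$, view each $w\in W_0$ as a map $[1]\to C_\bullet$ of $\SV$. As
$W_0$ maps onto $W$, proposition \ref{p:L} says that $\rho C_\bullet\to\rho L$
is universal among the maps whose composite with each $\rho w$ factors through
$\rho[1]\to\rho[0]$. By the naturality of $\phi$, the map
\[
h\colon\rho\Rel C_\bullet\longrightarrow\rho\Rel L
\]
is then universal among the maps whose composite with each $\rho\Rel w$ factors
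through $\rho\Rel[1]\to\rho\Rel[0]$. The sections in \ref{s:dec}(iii) identify
the latter map with $\rho[1]\to\rho[0]$. Under this identification $\rho\Rel w$
is the arrow $(\id_{[0]},w)$.

So $h$ is the localization at the arrows $(\id_{[0]},w)$, which are weak
equivalences of $X$. But $h$ inverts \emph{all} weak equivalences of $X$,
because $f$ is relative and $g$ is a DK-equivalence. Hence
$\rho X\to\rho Y\simeq\rho\Rel L$ is an equivalence. \qed

\section{The two realizations}\label{S:ex}

It remains to check R1--R4 in the cases A and B of \ref{s:DK}.

\subsection{Enriched $\infty$-categories}

We use the following facts from \cite{GH}, in the description of
\cite{Hin,Ma}. For a set $O$, the $\cV$-graphs on $O$ form a presentably
monoidal $\infty$-category $\cQ_O$ under the matrix product. Its associative
algebras are the fibre over $O$ of the cartesian fibration which sends a
categorical algebra in $\cV$ to its space of objects. The $\infty$-category
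$\Cat(\cV)$ is the reflective localization of categorical algebras at the fully
faithful and essentially surjective functors. It follows that the functor from
algebras in $\cQ_O$ to $\Cat(\cV)$ preserves weakly contractible colimits, in
particular pushouts and geometric realizations.

Change of enrichment along the unit functor from spaces to $\cV$ is a left
adjoint, which gives R1. Geometric realizations of algebras are computed on the
underlying graphs, which gives R2. The functor $\gamma$ preserves matrix
products and coproducts, so $\gamma FG$ is the free algebra on $\gamma G$. As
the free algebra functor preserves coproducts, R3 follows.

For R4, let $O$ be the object set of $C$, and $E$ the contractible groupoid on
$\{0,1\}$. Consider in $\cQ=\cQ_{O\times\{0,1\}}$ the algebras
\[
I=\gamma(O\times[1]),\quad J=\gamma(O\times E),\quad
B=\gamma(C\times[1]),\quad D=\gamma(C\times E).
\]
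The functor $C\times E\to C$ is fully faithful and surjective. By R1,
$\rho(O\times[1])\to\rho(O\times E)$ is the localization at the arrows
$\{x\}\times[1]$. So it suffices to show that the map from the pushout of
algebras $P=B\amalg_IJ$ to $D$ is an equivalence.

As a left $I$-module, the column $J(-,(y,i))$ is isomorphic to the column
$I(-,(y,1))$. For a right $I$-module $M$ we therefore have
\[
(M\otimes_IJ)(-,(y,i))\simeq M(-,(y,1)).
\]
It follows that the multiplication maps $J\otimes_IJ\to J$ and
$B\otimes_IJ\to D$ are equivalences. The first equivalence says that the
restriction $\Mod_J\to\Mod_I$ of left modules in $\cQ$ is fully faithful.

By \cite[4.8.5.11]{HA}, the functor which sends an algebra to its
$\infty$-category of modules, regarded as a presentable $\cQ$-module under
$\cQ$, has a right adjoint. So it preserves pushouts, which means that
\[
\Mod_P\simeq\Mod_B\times_{\Mod_I}\Mod_J .
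\]
Thus $\Mod_P\to\Mod_B$ is fully faithful as well. For every $P$-module $M$,
restriction along the units now gives
\[
\Map_P(D,M)\simeq\Map_B(B\otimes_IJ,M)\simeq\Map_I(J,M)\simeq\Map_J(J,M)
\simeq\Map_P(P,M).
\]
Hence $P\to D$ is an equivalence.

\lead
For case B we recall some facts about

\subsection{Rezk's $\Theta_n$-spaces}\label{s:theta}

The category $\Theta_0$ consists of the one point set $*$. For finite $n\ge1$,
$\Theta_n$ is the full subcategory of strict $n$-categories with objects
\[
\theta=[m](\theta_1,\dots,\theta_m),\qquad m\ge0,\quad\theta_i\in\Theta_{n-1}.
\]
Here $\theta$ is the free $\V$-category on the objects $0,\dots,m$ with
$\theta_i$ as hom object from $i-1$ to $i$. The category $\Theta_\omega$ is the
union of the $\Theta_n$. Each $\theta$ is connected, so that $\nu$ preserves
coproducts as well as products. We identify $\theta$ with $\nu\theta$. Its
\textbf{spine} is the union of the presheaves $[1](\theta_i)$, or $\theta$
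itself if $m=0$.

The \textbf{Rezk equivalences} are the weak equivalences of the left Bousfield
localization of $\PP$ at the spine inclusions, the map $\nu E\to[0]$, and their
iterated suspensions (\cite{R2}, and \cite{Lo} for $n=\omega$). The main theorem
of \cite{R2} says that, for finite $n$,
\begin{itemize}
\item[$(*)$] \emph{the product of a Rezk equivalence with any presheaf is a Rezk
equivalence.}
\end{itemize}
This implies $(*)$ for $n=\omega$. For it suffices to multiply a generating map
by a representable, and such a product is the pullback of a product of the same
kind along a truncation $\Theta_\omega\to\Theta_r$ with $r$ finite. That
pullback preserves homotopy colimits and generating maps, and hence Rezk
equivalences.

\subsection{The properties R1 and R2}

Pullback along the functor $\Theta_n\to\Delta$,
$[m](\theta_1,\dots,\theta_m)\mapsto[m]$, preserves homotopy colimits. It sends
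the nerve of an ordinary category $K$ to $\nu K$, and the Segal and completeness
maps of \cite{R1} to Rezk equivalences. This proves R1.

For $A\in\Sn$ we have $\rho A\simeq\ell\nu A$, where
\[
\nu A\bigl([m](\tau_1,\dots,\tau_m)\bigr)=\coprod_{x_0,\dots,x_m}\
\prod_{i=1}^m\Hom\bigl(\tau_i,A_\bullet(x_{i-1},x_i)\bigr).
\]
So $\nu$ sends resolutions to levelwise weak equivalences, which proves R2.

\subsection{The property R3}

Let $M$ be a graph on $O$ in simplicial presheaves on $\Theta_{n-1}$, and let
$FM=\coprod_rM^{\otimes r}$ be the free enriched category on $M$. Its nerve
$\Phi M\in\PP$ is given by
\[
\Phi M\bigl([m](\tau_1,\dots,\tau_m)\bigr)=\coprod_{x_0,\dots,x_m}\
\prod_{i=1}^m FM(x_{i-1},x_i)(\tau_i).
\]
An element whose $i$th component lies in $M^{\otimes r_i}$ has \emph{length}
$r_1+\dots+r_m$. Let $\Phi^1M$ be the subpresheaf of elements of length at most
$1$. Then $\Phi\nu G=\nu FG$, and $\Phi^1(M\amalg M')$ is the union of $\Phi^1M$
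and $\Phi^1M'$ along $O$. So R3 will follow once we show that
\emph{$\Phi^1M\to\Phi M$ is a Rezk equivalence}.

Both functors preserve levelwise weak equivalences and diagonals. Every
simplicial presheaf is levelwise equivalent to one which is a coproduct of
representables in each simplicial degree. We may therefore assume that each
$M(x,y)$ is a coproduct of representables. In other words, $M$ is an ordinary
graph whose edges are labelled by objects of $\Theta_{n-1}$.

Consider the category whose objects are the paths $p$ in this graph, of length
$\ge0$, and whose maps $p\to p'$ are the occurrences of $p$ as a consecutive
subpath of $p'$. The labels on $p$ define an object $\theta_p\in\Theta_n$ and a
map $\theta_p\to\Phi M$, naturally in $p$.

An element $z\in\Phi M(\tau)$ determines $m$ consecutive paths. Let $p_z$ be
their concatenation. A factorization of $z$ through $\theta_p$ is the same thing
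as a map $p_z\to p$. So the category of these factorizations has an initial
object, and
\[
\hocolim_p\theta_p\longrightarrow\Phi M
\]
is a levelwise weak equivalence. Moreover a map $\tau\to\theta_p$ lies in the
spine iff its image in $\Phi M$ has length at most $1$. The homotopy colimit of
the spines is thus levelwise equivalent to $\Phi^1M$. Hence $\Phi^1M\to\Phi M$
is a homotopy colimit of spine inclusions, and so a Rezk equivalence.

\subsection{The property R4}

For $Z\in\PP$ let $Z_0\subset Z$ be the constant presheaf on $Z([0])$, and put
\[
TZ=(Z\times[1])\amalg_{Z_0\times[1]}Z_0 .
\]
We show that $TZ\to Z$ is a Rezk equivalence. For $Z=\nu C$ this is R4.

The functor $T$ preserves homotopy colimits, so we may take $Z$ representable.
By \ref{s:theta}$(*)$, $T$ sends spine inclusions to Rezk equivalences. This
leaves the trivial case $Z=[0]$ and the case $Z=[1](\theta)$.

In the latter case $Z\times[1]$ is the union of $[2](\theta,*)$ and
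$[2](*,\theta)$ along a diagonal copy of $Z$. One obtains $TZ$ by collapsing the
edge labelled $*$ in each of the two. Collapsing this edge in the spine leaves
$Z$, so each of the two collapsed presheaves maps to $Z$ by a Rezk equivalence.
So does their intersection $Z$, and therefore so does their union $TZ$.

\section{A proof of theorem \ref{thm:model}}\label{S:model}

\subsection{A proof of \ref{thm:model}(i)}

Let $C^{(k)}$ be the full sub-$n$-category of the internal hom $C^{[k]}$ spanned
by the functors $[k]\to W$. Let $W^{(k)}$ consist of its $1$-cells with
components in $W$. Then $N(C,W)_k=\nu C^{(k)}$, and so
$\ell N(C,W)\simeq\colim_k\rho C^{(k)}$.

The diagonal $(C,W)\to(C^{(k)},W^{(k)})$ is a homotopy equivalence, with
evaluation at $0$ as homotopy inverse. By \ref{s:real}(ii) and (iii),
$\rho(C,W)$ is therefore the localization of $\ell N(C,W)$ at all the $W^{(k)}$.

These arrows are already invertible. For they are simplices of $N(W,W)([1])$,
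and the degeneracy $N(W,W)([0])\to N(W,W)([1])$ is the nerve of the diagonal
$W\to W^{[1]}$, which is a homotopy equivalence. So each of them factors through
$\rho[0]$. \qed

\subsection{The adjunction}

The category $\Rn$ is locally presentable. Its colimits are those of
$n$-categories, with the weak equivalences generated by the given ones. The
functor $N_\xi=\Ex^2N$ preserves filtered colimits, and there is a natural
levelwise weak equivalence $N\to N_\xi$. By \ref{s:nerve}, $N_\xi$ has a left
adjoint $K_\xi$ with
\[
K_\xi(\theta\times M)=\theta\times(c\Sd^2M)^\sharp
\]
for every simplicial set $M$, where $c$ is left adjoint to the ordinary nerve.

The projective cofibrations of $\PP$ are generated by the maps
$\theta\times\partial\Delta[k]\to\theta\times\Delta[k]$. Their images under
$K_\xi$ are the inclusions
\[
\theta\times A^\sharp\longrightarrow\theta\times B^\sharp .
\]
Here $B$ is the poset of nonempty chains of nonempty subsets of $[k]$, ordered
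by inclusion, and $A$ consists of the chains of proper subsets. The nerves of
$A$ and $B$ are $\Sd^2\partial\Delta[k]$ and $\Sd^2\Delta[k]$.

Let $V=B\smallsetminus A$. Let $Z\subset B$ consist of all chains other than
$\{[k]\}$, and let $r\colon Z\to A$ delete the member $[k]$ from a chain in
which it occurs. Then $V$ and $Z$ are upward closed and cover $B$. For $a\in A$
and $z\in Z$ one has $a\le z$ iff $a\le rz$. From now on we omit the symbol
$\sharp$ on subsets of $B$.

\subsection{Attaching a cell}\label{s:cell}

Let $f\colon\theta\times A\to X$ be a map of $\Rn$. The pushout
$Y=X\amalg_{\theta\times A}(\theta\times B)$ has the following description.

It contains $X$ and $\theta\times V$ as disjoint full relative
sub-$n$-categories, and has no other objects. For $x\in X$ and
$(t,v)\in\theta\times V$,
\[
Y((t,v),x)=\emptyset,\qquad
Y(x,(t,v))=\begin{cases}X(x,f(t,rv))&\text{if }v\in Z,\\
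\emptyset&\text{otherwise.}\end{cases}
\]
Composition on these hom objects is that of $X$, on which
$\theta\times(V\cap Z)$ acts through $f\circ(1\times r)$. A $1$-cell
$x\to(t,v)$ is a weak equivalence iff the corresponding $1$-cell of $X$ is one.

To verify this, let $g\colon X\to D$ and $h\colon\theta\times B\to D$ be
compatible relative functors. Their extension to $Y(x,(t,v))$ can only be $g$
followed by composition with $h(\id_t,rv\le v)$. This does define an
$n$-functor, because the maps $(t,rv)\to(t,v)$ are natural on $\theta\times Z$.
It is relative, because these maps are weak equivalences.

\subsection{Proposition}\label{p:dwyer}
\begin{em}
The functor $N$ sends the pushout square of \ref{s:cell} to a levelwise homotopy
pushout square.
\end{em}

\prf
Let $Y'\subset Y$ be full on the objects of $X$ and of $\theta\times(V\cap Z)$.
The functor $Y'\to X$ with $(t,v)\mapsto f(t,rv)$ is a retraction. The maps
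$f(t,rv)\to(t,v)$ form a natural weak equivalence from it to the identity of
$Y'$. Natural weak equivalences induce homotopies on nerves, so $NX\to NY'$ is a
levelwise weak equivalence. For the same reason, so is
$N(\theta\times A)\to N(\theta\times Z)$.

Every object of $Y$ lies in $Y'$ or in $\theta\times V$, and no $1$-cell leaves
either of these. The object $(0,0)$ of $\tau\times[j]$ has a $1$-cell to every
object. So each functor $\tau\times[j]\to Y$ lands in $Y'$ or in
$\theta\times V$, and
\[
NY=NY'\amalg_{N(\theta\times(V\cap Z))}N(\theta\times V).
\]
In the same way
\[
N(\theta\times B)=
N(\theta\times Z)\amalg_{N(\theta\times(V\cap Z))}N(\theta\times V).
\]
Hence $NY$ is the pushout of $NY'$ along the monomorphism
$N(\theta\times Z)\to N(\theta\times B)$. This is a homotopy pushout, and the
first paragraph completes the proof. \qed

\subsection{Proposition}\label{p:key}
\begin{em}
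Let $P\to Q$ be a projective cofibration and $K_\xi P\to X$ a map, and put
$Y=X\amalg_{K_\xi P}K_\xi Q$. Then
\[
N_\xi X\amalg_PQ\longrightarrow N_\xi Y
\]
is a levelwise weak equivalence.
\end{em}

\prf
Let $M$ be $\partial\Delta[k]$ or $\Delta[k]$, and let $U=c\Sd^2M$ be the
corresponding poset $A$ or $B$. For $\tau=[m](\tau_1,\dots,\tau_m)$, the
category of functors $\tau\to\theta\times U$ and natural weak equivalences is
$\Theta_n(\tau,\theta)\times U^{[m]}$. The unit
$\theta\times M\to N_\xi K_\xi(\theta\times M)$ is therefore, at $\tau$, the
product of the set $\Theta_n(\tau,\theta)$ with the composite
\[
M\longrightarrow\Ex^2\Sd^2M=\Ex^2U\longrightarrow\Ex^2(U^{[m]}),
\]
where posets are identified with their nerves. Both maps are weak equivalences.
Together with \ref{p:dwyer}, this proves the assertion for the generating
cofibrations, and hence for their pushouts.

If the assertion holds for $P\to Q$ and for $Q\to Q'$, it holds for their
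composite. Indeed the map in question factors as
\[
(N_\xi X\amalg_PQ)\amalg_QQ'\longrightarrow N_\xi Y\amalg_QQ'
\longrightarrow N_\xi(Y\amalg_{K_\xi Q}K_\xi Q'),
\]
and pushouts along monomorphisms preserve levelwise weak equivalences. The
assertion passes to transfinite composites, since $N_\xi$ preserves filtered
colimits. Finally, every cofibration $P\to Q$ is a retract under $P$ of a
relative cell complex. \qed

\subsection{A proof of \ref{thm:model}(ii)}

Fix one of the model structures on $\PP$ in the statement. It is combinatorial.
Its weak equivalences include the levelwise ones, and they are stable under
transfinite composition and under pushout along monomorphisms.

By Kan's transfer theorem \cite[11.3.2]{Hir}, the lifted structure exists
provided that $N_\xi$ sends transfinite composites of pushouts of the maps
$K_\xi P\to K_\xi Q$ to weak equivalences, where $P\to Q$ runs over the
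generating trivial cofibrations. For one such pushout $X\to Y$, the map
$N_\xi X\to N_\xi X\amalg_PQ$ is a trivial cofibration. So $N_\xi X\to N_\xi Y$
is a weak equivalence by \ref{p:key}. The transfinite case follows because
$N_\xi$ preserves filtered colimits.

Proposition \ref{p:key} also shows that pushout along a cell attachment
preserves weak equivalences. Passing to transfinite composites and retracts, we
get left properness.

Taking $P$ and $X$ empty in \ref{p:key}, we see that the unit
$Q\to N_\xi K_\xi Q$ is a weak equivalence for cofibrant $Q$. As $N_\xi$
preserves and reflects weak equivalences, the adjunction is a Quillen
equivalence. If $(-)^{\mathrm c}$ is a cofibrant replacement functor on $\PP$,
then the natural weak equivalences
\[
Q\leftarrow Q^{\mathrm c}\to N_\xi K_\xi Q^{\mathrm c}\leftarrow
NK_\xi Q^{\mathrm c},\qquad
K_\xi(NX)^{\mathrm c}\to K_\xi(N_\xi X)^{\mathrm c}\to X
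\]
show that $Q\mapsto K_\xi Q^{\mathrm c}$ is a homotopy inverse of $N$. \qed

\subsection{A proof of \ref{thm:model}(iii)}

Every object is weakly equivalent to a cell complex. By \ref{s:cell}, attaching
a cell to $X$ leaves the old hom objects unchanged and creates no cycles. Each
new hom object is empty, or is a hom object of $X$ or of $\theta$. The nonempty
hom objects of $\theta$ are finite products of objects of $\Theta_{n-1}$, so the
result follows by transfinite induction. \qed

\section{A proof of theorem \ref{thm:unique}}\label{S:unique}

\subsection{Reduction to an endofunctor of $\PP$}

By \cite{BS}, every autoequivalence of $\Cat_{(\infty,n)}$ is equivalent to
exactly one of the $2^n$ dualities. These are induced by the automorphisms
$(-)^J$ of $\Theta_n$, so that $\rho(X^J)\simeq(\rho X)^J$ naturally in
$X\in\Rn$. As $\rho$ identifies the localizations of $\Rn$ and $\Sn$ with
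$\Cat_{(\infty,n)}$, there is exactly one $J$ for which the functors
$\rho\Lambda(-)^J$ and $\rho$ are equivalent. By \ref{p:L} no other $J$ can have
the required property. We may thus assume that $\rho\Lambda$ is equivalent to
$\rho$, and have to find a zigzag $\Lambda\simeq L$.

Give $\PP$ the Rezk equivalences, and define $\Psi\colon\PP\to\PP$ by
\[
\Psi Q=N\Rel\Lambda K_\xi Q^{\mathrm c}.
\]
Then $\ell\Psi$ is equivalent to $\ell$. It suffices to show that
$\Psi\simeq\id$. For then $\Rel\Lambda\simeq\id$ by \ref{thm:model}(ii), and so
$\Lambda\simeq L\Rel\Lambda\simeq L$ by \ref{p:LR}.

\subsection{The zigzag}

Let $y\colon\Theta_n\times\Delta\to\PP$ be the Yoneda embedding. For a
combinatorial simplicial model category, diagrams of a fixed small shape model
the functors to the associated $\infty$-category \cite[4.2.4.4]{HTT}. Since
$\ell\Psi y$ is equivalent to $\ell y$, the diagrams $\Psi y$ and $y$ are
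therefore joined by a finite zigzag of natural Rezk equivalences.

For $Q\in\PP$, form Bousfield--Kan homotopy colimits over the category
$(\Theta_n\times\Delta)/Q$. The canonical cocone and this zigzag give
\[
\Psi Q\longleftarrow\hocolim\Psi y\ \simeq\ \hocolim y\longrightarrow Q,
\]
in which all maps are strictly natural in $Q$. The right hand map is a levelwise
weak equivalence. So $\ell$ sends the canonical cocone to a colimit cocone.
Hence so does the equivalent functor $\ell\Psi$, and the left hand map is a Rezk
equivalence. This proves that $\Psi\simeq\id$. \qed

\end{document}
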